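# Controlling extreme events on arbitrary neuronal networks: A vanishing single driving signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Shashangan, Sudharsan, Ghosh and Senthilvelan indicate that a permanent drive applied to one neuron removes extreme events from three FitzHugh–Nagumo networks built on global coupling. We prove that one driven neuron suffices on every weighted directed network in which it can reach all the others, for any size, any coupling strength and heterogeneous neurons. One waveform, fixed in advance, stops all firing and brings every initial state of a given ball arbitrarily close to the rest state, even if that state is unstable and linearly uncontrollable. A feedback that reads only the driven neuron then holds the network there with an exponentially decaying drive. This last step is possible exactly under a rank condition, which we verify for the three original networks and for almost all parameters on every strongly connected graph. The price is a strong opening phase. If a fraction $\rho$ of a globally coupled network is driven, an amplitude of order $\rho^{-3}$ is enough, and for identical oscillatory neurons no waveform or feedback can improve this order.

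> **Networks of model neurons can fire in rare collective bursts that resemble epileptic seizures. We prove that one stimulated neuron can end these bursts in any wiring that lets its influence spread. The stimulus first pushes all membrane potentials down until the network forgets its past. It then returns the network to rest without a rebound spike. In almost every strongly connected network, the stimulus can afterwards fade to zero.**

## I. Introduction

Extreme events (EEs) are rare, large excursions of an observable [2]. In networks of FitzHugh–Nagumo (FHN) neurons they appear as sudden collective spikes [3], and their occurrence depends on the coupling topology [4].

Several ways of suppressing them have been demonstrated numerically. These include a constant bias on all neurons [5], localized perturbations guided by forecasts [6], reservoir computing [7] and feedback along sensitive directions [8]. The closest work is that of Shashangan *et al.* [1], who couple a relaxation oscillator to a single response neuron. They observe suppression in a pair of neurons, a globally coupled layer and a two-layer multiplex, with an earlier onset when more neurons are driven. Their drive stays on permanently, their evidence is numerical, and they leave other topologies open.

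General control results do not settle the question. Pinning by a single controller requires strong coupling [9]. Steering along a branch of equilibria uses rank conditions on the linearization [10,11], which can fail in networks because of symmetry or at isolated points of the branch.

In this work we keep the response model and the input channel of Ref. [1] and design the drive waveform. We obtain three improvements.

1. Suppression is proved for every topology in which the driven neuron reaches all the others, and for arbitrarily large sets of initial states.
2. The drive can tend to zero. We give the exact condition for an exponentially stable hold.
3. The benefit of driving more neurons is expressed by a power law whose exponent is optimal in the worst case.

The main tool is a lemma that follows a branch of equilibria with no controllability assumption. It replaces the equilibria by small periodic orbits, in the spirit of Coron's return method [12]. It also uses Sontag's universal nonsingular inputs [13], which descend from Sussmann's universal inputs [14]. We prove the version that we need.

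Section II defines the models. Section III states the results and applies them to the three networks of Ref. [1]. Section IV gives the mechanism and the proofs. Section V treats the number of driven neurons, and Sec. VI concludes.

## II. Proposed models

The response network is

$$
\begin{aligned}
\dot x_i&=f_i(x_i)-y_i+\sum_{j\ne i}w_{ij}(x_j-x_i),\\
\dot y_i&=b_ix_i-c_iy_i+\sigma_i v(t),\qquad i=1,\dots,N,
\end{aligned}\tag{1}
$$

where $f_i(x)=x(a_i-x)(x-1)$ and $w_{ij}\ge0$. A positive $w_{ij}$ is an edge from $j$ to $i$. The Laplacian is $(Lx)_i=\sum_jw_{ij}(x_i-x_j)$. We put $\sigma_i=1$ for driven neurons and $\sigma_i=0$ otherwise. The main case is that only neuron 1 is driven.

The coupling $\gamma(y_m-y_1)$ of Ref. [1] corresponds to

$$v=\gamma y_m,\qquad c_1=c+\gamma,\qquad c_i=c\quad(i\neq1).$$

All signals are piecewise continuous. We abbreviate Eq. (1) as $\dot X=F(X)+v\,e$, with $X=(x,y)$ and $e=(0,\sigma)$. Throughout we assume:

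* **(A1)** $-1/10\le a_i\le1$, $b_i>0$, $c_i>0$ and $b_i+a_ic_i>0$.
* **(A2)** Every neuron can be reached from a driven neuron along edges.

Assumption (A1) admits both oscillatory and excitable neurons. Assumption (A2) cannot be dropped, since unreachable neurons evolve independently of $v$.

The networks of Ref. [1] have $c=0.02$ and are as follows.

**(i) Two coupled neurons.** Here $a_i=-0.025794$, $b_1=0.0065$, $b_2=0.0135$ and $w_{12}=w_{21}=k=0.128$.

**(ii) $N$ coupled neurons.** Here $N=101$, $a_i=-0.02651$, $b_i=0.006+0.008(i-1)/(N-1)$ and $w_{ij}=k=0.00128$.

**(iii) Two-layer multiplex.** Each layer has the neurons of (ii). Layer 2 is globally coupled with weight $\epsilon_2>0$ and contains the driven neuron. Each neuron of layer 1 has a single incoming edge, of weight $\eta_1=1$, from its replica, and no outgoing edge.

All three satisfy (A1) and (A2) for $0<\gamma\le0.2$.

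An EE is a peak of the mean field $\bar x=N^{-1}\sum_i x_i$ above a threshold $x_{th}>0$, which we fix at its value for the undriven network. We shall bound every $x_i$ from above by an arbitrarily small $\delta>0$. This excludes both EEs and the partial bursts, or protoevents, that precede them.

For a constant signal $v=U\ge0$, consider equilibria with $x_i=-z_i\le0$. They satisfy $y_i=(\sigma_iU-b_iz_i)/c_i$ and

$$
G_i(z_i)+(Lz)_i=\frac{\sigma_iU}{c_i},\qquad
G_i(z)=z^3+(1+a_i)z^2+\Big(a_i+\frac{b_i}{c_i}\Big)z. \tag{2}
$$

Lemma 1 below shows that Eq. (2) has exactly one solution $z(U)\ge0$. We denote the equilibrium by $X^*(U)$ and its Jacobian by $J(U)$. The rest state is $X^*(0)=0$. We also write $\bar G=\max_iG_i$, $c_{\min}=\min_i c_i$ and $c_{\max}=\max_ic_i$.

## III. Mitigation analysis

### A. Arbitrary response network

We first give amplitudes that guarantee $z_i(U)\ge\theta$ for all $i$, where $\theta>0$ is prescribed. Let $D$ be the largest distance from the driven set, $w$ the smallest positive weight, and $W=\max_i\sum_jw_{ij}$. It suffices that

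$$
U\ge c_{\max}\,[\bar G(\theta_0)+W\theta_0],\qquad
\theta_D=\theta,\quad \theta_{d-1}=\frac{\bar G(\theta_d)+W\theta_d}{w}. \tag{3}
$$

For global coupling with weight $k$ and $n_s$ driven neurons, it suffices that

$$
U\ge c_{\max}\,[\bar G(s)+k(N-n_s)(s-\theta)],\qquad s=\theta+\frac{\bar G(\theta)}{kn_s}. \tag{4}
$$

From now on $U_1$ is any amplitude with $\min_iz_i(U_1)>1/2$.

The first result applies, in particular, to the relaxation oscillation used in Ref. [1].

**Proposition 1.** Let $g$ be any bounded waveform. For every sufficiently large offset $U$, the signal $v=U+g$ makes all $x_i$ permanently negative after a finite time, whatever the initial state.

The main results show that the strong drive is needed only temporarily.

**Theorem 1 (open-loop steering).** Let $0\le U_0<U_1$ and $R>0$. There is a time $T_0=O(\log(2+R))$ with the following property. For every $\delta>0$ there are $T>T_0$ and a signal $v:[0,T]\to[U_0,U_1]$ such that every solution with $|X(0)|\le R$ satisfies

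$$
\max_ix_i(t)\le\delta\quad(T_0\le t\le T),\qquad |X(T)-X^*(U_0)|\le\delta .
$$

The same signal serves all these initial states, and $U_1$ does not depend on $R$ or $\delta$. For $U_0=0$ the target is the rest state. The undriven network has a bounded absorbing set (Sec. IV B), so one choice of $R$ covers all its attractors, including states in the middle of an EE.

To describe how the network is held, define

$$
M(\lambda)=L+\operatorname{diag}\Big(\lambda+a_i+\frac{b_i}{\lambda+c_i}\Big).
$$

* **(H)** For every $\lambda$ with $\operatorname{Re}\lambda\ge0$, neither $M(\lambda)$ nor its transpose has a nonzero null vector whose first entry is zero.

**Theorem 2 (permanent suppression).** Fix $R,\delta>0$.

**(a) Constant tail.** Suppose that $J(U_0)$ is stable, meaning that all its eigenvalues have negative real part. Then a signal from Theorem 1, continued by $v\equiv U_0$, gives $\max_i x_i(t)\le\delta$ for all $t\ge T_0$ and all $|X(0)|\le R$. For symmetric weights, $J(U_0)$ is stable whenever

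$$f_i'(-z_i(U_0))<c_{\min}\quad\text{for all }i. \tag{5}$$

**(b) Vanishing drive.** Let only neuron 1 be driven, and assume (H). Then a signal from Theorem 1 with $U_0=0$ can be continued by a linear dynamic feedback that reads only $y_1$, so that for all $|X(0)|\le R$,

$$
\max_ix_i(t)\le\delta\ \ (t\ge T_0),\qquad |v(t)|\le\delta\ \ (t> T),
$$

and both $X(t)$ and $v(t)$ tend to zero exponentially. If (H) fails, no $C^1$ controller $\dot Z=\alpha(Z,y_1)$, $v=\beta(Z,y_1)$ with $\alpha(0,0)=0$ and $\beta(0,0)=0$ makes the rest state exponentially stable.

**(c) Genericity.** Fix a strongly connected weighted graph, any one driven neuron, and the $a_i$ and $c_i$. Then (H) holds for all $(b_1,\dots,b_N)$ outside the zero set of a nonzero polynomial.

Theorem 1 does not need (H). For example, attach two identical leaves to neuron 1 with weight $k<-a-c$. Their antisymmetric mode is unstable and linearly uncontrollable, yet Theorem 1 applies.

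### B. Two coupled FHN response system

The matrix $M$ is symmetric. If $M\xi=0$ and $\xi_1=0$, the first row gives $k\xi_2=0$. Hence (H) holds, and a vanishing drive removes the EEs.

Here $\bar G(z)=z^3+0.974206z^2+0.649206z$. Equation (4) with $\theta=0.51$ allows $U_1=270(c+\gamma)$.

If no measurement is available, take $\theta=0.003$, for which $f'(-\theta)<0.02$. Since $f'(-z)$ decreases for $z\ge0$, Eqs. (4) and (5) allow the constant tail $U_0=0.015(c+\gamma)$. At $\gamma=10^{-2}$ this means $y_m=0.045$.

### C. $N$-coupled FHN response system

Now $M=\operatorname{diag}(\Delta_j)-k\mathbf 1\mathbf 1^{\mathsf T}$ is symmetric, with $\Delta_j=Nk+\lambda+a+b_j/(\lambda+c_j)$. Suppose that $M\xi=0$ and $\xi_1=0$. The first row gives $\sum_j\xi_j=0$, and the other rows then give $\Delta_j\xi_j=0$.

The numbers $\Delta_2,\dots,\Delta_N$ are distinct because the $b_j$ are. So at most one $\xi_j$ is nonzero, and the zero sum forces $\xi=0$. Thus (H) holds for every $N$ and every $k>0$.

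For the parameters in (ii), $\bar G(z)=z^3+0.97349z^2+0.67349z$. The choices $\theta=0.51$ and $\theta=0.0034$ allow, respectively,

$$U_1=1.9\times10^8\,(c+\gamma),\qquad U_0=11\,(c+\gamma).$$

These are sufficient values and have not been optimized. Section V explains why the first grows like $N^3$.

### D. Two-layer multiplex FHN response system

Here $M$ is block triangular. Its layer-1 block is diagonal, with entries $\eta_1+\lambda+a+b_i/(\lambda+c)$. These have positive real part when $\operatorname{Re}\lambda\ge0$.

Consider a null vector whose entry at the driven neuron is zero. If it is a right null vector, it vanishes on layer 2 by Sec. III C, and then on layer 1. If it is a left null vector, it vanishes on layer 1, and then on layer 2 by Sec. III C. Hence (H) holds, and one vanishing drive controls both layers.

## IV. Mitigation mechanism

A strong drive hyperpolarizes every neuron, and the network then forgets its initial state. One precomputed signal can therefore guide all solutions back towards rest, where they are held. We prove these four steps in order.

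### A. Spreading of hyperpolarization

**Lemma 1.** For each $U\ge0$, Eq. (2) has a unique solution $z(U)\ge0$. It is continuous in $U$, and $J(U)$ is invertible. Either of the bounds (3) and (4) implies $\min_iz_i(U)\ge\theta$. In particular, $\min_i z_i(U)\to\infty$ as $U\to\infty$.

*Proof.* Put $\Phi_i(z)=G_i(z_i)+(Lz)_i$. By (A1), $G_i'>0$ on $[0,\infty)$. For nonnegative vectors we therefore have the componentwise comparison

$$\Phi(\hat z)\le\Phi(z)\ \Longrightarrow\ \hat z\le z. \tag{6}$$

Indeed, at an index where $\hat z_i-z_i$ has a positive maximum, $G_i(\hat z_i)>G_i(z_i)$ and $(L(\hat z-z))_i\ge0$, a contradiction.

For large $m$, the flow $\dot z_i=\sigma_iU/c_i-\Phi_i(z)$ maps the cube $[0,m]^N$ into itself. By Brouwer's theorem it has an equilibrium there. Uniqueness follows from (6). Uniqueness and local boundedness give continuity.

Eliminating the $y$ components from a null vector of $J(U)$ gives a null vector of $L+\operatorname{diag}G_i'(z_i)$. This matrix is strictly diagonally dominant, so $J(U)$ is invertible.

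For (3), set $\hat z_i=\theta_d$ when neuron $i$ is at distance $d$ from the driven set. If $d\ge1$, it has an incoming edge from distance $d-1$, so

$$\Phi_i(\hat z)\le\bar G(\theta_d)+W\theta_d-w\theta_{d-1}=0.$$

If $d=0$, then $\Phi_i(\hat z)\le\bar G(\theta_0)+W\theta_0\le U/c_i$. By (6), $z(U)\ge\hat z\ge\theta$.

For (4), take $\hat z_i=s$ on driven neurons and $\hat z_i=\theta$ elsewhere. Undriven neurons have $\Phi_i(\hat z)\le\bar G(\theta)-kn_s(s-\theta)=0$, and driven ones have $\Phi_i(\hat z)\le U/c_i$. Apply (6) again. ∎

### B. Loss of the initial state

The next estimate is an incremental version of the usual energy estimate for FHN neurons (compare Refs. [15,16]). Only one of the two solutions has to be hyperpolarized.

**Lemma 2.** There are constants $\Gamma\ge1$ and $\kappa>0$, depending only on the network, with the following property. Let $\hat X$ be a solution under a signal $\hat v$, with $\hat x_i(t)\le-1/2$ for all $i$ and all $t\ge0$. Then every solution $X$ under a signal $v$ satisfies

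$$
|X(t)-\hat X(t)|\le\Gamma \mathrm e^{-\kappa t}|X(0)-\hat X(0)|+\Gamma\sup|v-\hat v|. \tag{7}
$$

*Proof.* Let $\mu=1/10$ and $z\ge1/2$. Maximizing over $x$ gives

$$
\begin{aligned}
\frac{f_i(x)-f_i(-z)}{x+z}&=-x^2+xz-z^2+(1+a_i)(x-z)-a_i\\
&\le\frac{(1-a_i)^2}{4}-\frac{(1+a_i)z}{2}-\frac{3z^2}{4}\\
&\le\frac{a_i(a_i-3)}4-\frac3{16}\le-\mu .
\end{aligned}\tag{8}
$$

The matrix $L+\mu I$ is strictly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries. Its inverse is therefore nonnegative. Hence $\pi^{\mathsf T}=\mathbf 1^{\mathsf T}(L+\mu I)^{-1}$ is positive, and $\pi^{\mathsf T}L\ge-\mu\pi^{\mathsf T}$.

Write $(\xi,\chi)=X-\hat X$. From $\xi_i(\xi_i-\xi_j)\ge(\xi_i^2-\xi_j^2)/2$ we obtain

$$
\sum_i\pi_i\xi_i(L\xi)_i\ge\frac12\sum_j(\pi^{\mathsf T}L)_j\,\xi_j^2\ge-\frac\mu2\sum_i\pi_i\xi_i^2. \tag{9}
$$

Let $V=\frac12\sum_i\pi_i(\xi_i^2+\chi_i^2/b_i)$. The terms $\xi_i\chi_i$ cancel in $\dot V$, so Eqs. (8) and (9) give

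$$\dot V\le-2\kappa V+C\sqrt V\,|v-\hat v|,\qquad\kappa=\min(\mu/2,c_{\min}),$$

where $C$ depends only on the network. Integrating the resulting inequality for $\sqrt V$ proves (7). ∎

We also have $xf_i(x)\le C-\mu x^2$. The same computation with $X$ in place of $X-\hat X$ shows that, under any bounded signal, solutions exist for all positive times and enter a fixed ball.

*Proof of Proposition 1.* Choose $U$ with $\min_iz_i(U)>1/2+\Gamma\sup|g|$. Apply (7) with $\hat X=X^*(U)$ and $\hat v=U$. ∎

### C. Release through small periodic orbits

Lowering the drive slowly need not work, because the equilibrium can lose stability on the way to rest. The following lemma resolves this. It is not specific to the FHN model.

**Lemma 3.** Consider $\dot X=F(X)+ve$ on $\mathbb R^n$, with $F$ real analytic and $e\ne0$ constant. Let $\mathcal I=[U_0,U_1]$ with $U_0<U_1$. Suppose that $X^*:\mathcal I\to\mathbb R^n$ is continuous, $F(X^*(U))+Ue=0$, and $DF(X^*(U))$ is invertible for all $U\in\mathcal I$. Then for every $\varepsilon>0$ there exist:

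1. a periodic signal $v_1$ with values in $\mathcal I$, and a solution $Y_1(t)$ of the same period that stays within $\varepsilon$ of $X^*(U_1)$;
2. a signal $v_2$ of finite duration with values in $\mathcal I$, under which the solution from $Y_1(0)$ stays within $\varepsilon$ of the curve $X^*(\mathcal I)$ and ends within $\varepsilon$ of $X^*(U_0)$.

We use two classical facts.

* **Nagano's theorem [17].** Given a Lie algebra $\mathcal L$ of analytic vector fields, the space is partitioned into connected, injectively immersed analytic submanifolds, called leaves, whose tangent space at each point $X$ is $\mathcal L(X)$.
* **Noetherian property.** If $g_1,g_2,\dots$ are analytic functions on an analytic manifold and $\Sigma$ is compact, the sets $\Sigma\cap\{g_1=\dots=g_k=0\}$ are eventually constant in $k$. This follows by covering $\Sigma$ with finitely many closed coordinate cubes, since the ring of functions analytic near such a cube is Noetherian [18].

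*Proof.* **Step 1: one leaf contains the whole curve.** Let $\mathcal L$ be generated by $F$ and $e$. Fix $U'\in\mathcal I$ and let $\Lambda$ be the leaf through $X^*(U')$. Every field $F+Ue$ is tangent to $\Lambda$.

At the zero $X^*(U')$, the derivative of the restricted field is the restriction of $DF$ to the tangent space. It is injective, hence invertible. The implicit function theorem on $\Lambda$ gives zeros of $F+Ue$ in $\Lambda$ that depend continuously on $U$ near $U'$. By local uniqueness in $\mathbb R^n$, these zeros are $X^*(U)$. Since $\mathcal I$ is connected, $X^*$ is a continuous curve in a single leaf $\Lambda$. From here on we work in $\Lambda$.

Let $\mathcal L_0$ be the ideal of $\mathcal L$ generated by $e$, so that $\mathcal L=\mathbb RF+\mathcal L_0$. On the curve $F=-Ue$, and therefore

$$\mathcal L_0(X)=T_X\Lambda. \tag{10}$$

By continuity, Eq. (10) holds on an open set $\Omega\subset\Lambda$ containing the curve. Choose a compact neighborhood $\mathcal K$ of the curve, and an open set $\Omega'\supset\mathcal K$ with compact closure in $\Omega$.

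**Step 2: one short input is nonsingular on all of $\mathcal K$.** Let $\tau_0>0$ be any time so short that solutions from $\Omega'$ remain in $\Omega$ up to time $\tau_0$, under all signals with values in $\mathcal I$. For a signal $h$ with flow $\varphi_t$, define the analytic functions

$$
g_{h,t}(X,\psi)=\psi\cdot(D\varphi_t(X))^{-1}e,\qquad X\in\Omega',\ \psi\in T^*_X\Lambda .
$$

Say that $h$ *detects* $(X,\psi)$ if $g_{h,t}(X,\psi)\neq0$ for some $t$. Fix two distinct values $u',u''$ in the interior of $\mathcal I$. We claim that some piecewise constant $h$ with these values, of duration $\tau<\tau_0$, detects every pair in the compact set

$$\Sigma=\{(X,\psi):X\in\mathcal K,\ |\psi|=1\}.$$

First we show that any signal of duration less than $\tau_0$ has an arbitrarily short prolongation that detects a given pair. Transport the pair by the flow to the end of the signal, obtaining $(X',\psi')$ with $X'\in\Omega$ and $\psi'\ne0$. Append pieces of lengths $t_1,\dots,t_r\ge0$ with vector fields $F_j\in\{F+u'e,F+u''e\}$. Suppose that $g$ vanished at the end of every sufficiently short prolongation. Differentiating once in each $t_j$ at zero would give

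$$\psi'\cdot[F_1,[F_2,\dots,[F_r,e]\dots]](X')=0$$

for all $r\ge0$ and all choices of the $F_j$. These brackets span $\mathcal L_0(X')$, which contradicts (10).

Now start with any short signal. As long as some pair in $\Sigma$ is undetected, prolong the signal to detect it, keeping the total duration below $\tau_0$. If this never stopped, it would produce analytic functions $g_1,g_2,\dots$ and, for each $k$, a point of $\Sigma$ where $g_1,\dots,g_{k-1}$ vanish but $g_k$ does not. The Noetherian property excludes this, and the claim follows.

A perturbation $q(t)$ of $h$ moves the end point, to first order, by

$$D\varphi_\tau(X)\int_0^\tau(D\varphi_t(X))^{-1}e\;q(t)\,dt. \tag{11}$$

By the claim, no nonzero covector annihilates all these vectors. So for every $X\in\mathcal K$, the linear map (11) is onto the tangent space of $\Lambda$.

**Step 3: a continuous family of periodic orbits.** Choose $P>0$ with $P\|DF(X^*(U))\|<2\pi$ on $\mathcal I$. Every eigenvalue $\lambda$ of this Jacobian satisfies $0<P|\lambda|<2\pi$, so $\mathrm e^{P\lambda}\neq1$. Thus $X^*(U)$ is a nondegenerate fixed point of the time-$P$ map on $\Lambda$ under the constant signal $U$.

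By Gronwall's inequality, the time-$P$ map and its derivative depend continuously on the signal in $L^1(0,P)$. The implicit function theorem, local uniqueness and compactness of $\mathcal I$ then give a fixed point that depends continuously on the signal, throughout an $L^1$ neighborhood of the constants $U\in\mathcal I$.

Take $\tau_0<P$ in Step 2 and define the $P$-periodic signals

$$
v_U(t)=\begin{cases}h(t),&0\le t<\tau,\\ U,&\tau\le t<P.\end{cases}
$$

They depend continuously on $U$ in $L^1(0,P)$, and $\|v_U-U\|_{L^1}\le\tau_0(U_1-U_0)$ whatever $h$ is. For small $\tau_0$ we obtain fixed points $Y(U)\in\mathcal K$, continuous in $U$, whose periodic orbits stay within $\varepsilon/2$ of $X^*(U)$. The choice $U=U_1$ proves assertion 1.

**Step 4: moving along the family.** Fix $U$. By Step 2 there are $m=\dim\Lambda$ perturbations $q_1,\dots,q_m$, supported in $[0,\tau]$, whose images under (11) at $X=Y(U)$ form a basis. Consider the state reached at time $P$ from $Y(U)$ under $v_U+\sum_j\nu_jq_j$. As a function of $\nu\in\mathbb R^m$, it is a local diffeomorphism into $\Lambda$, and it sends $0$ to $Y(U)$.

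By the implicit function theorem, $Y(U)$ has a neighborhood in $\Lambda$ in which any point can be steered to any other in time $P$, with $\nu$ small. We shrink this neighborhood so that the trajectories stay within $\varepsilon$ of $X^*(U)$ and the signals stay in $\mathcal I$. The latter is possible because $u'$ and $u''$ are interior values.

The preimages of these neighborhoods under $Y$ form an open cover of $\mathcal I$. In a sufficiently fine partition of $\mathcal I$, consecutive points lie in a common member of the cover. Concatenating the corresponding signals steers $Y(U_1)$ to $Y(U_0)$, which proves assertion 2. ∎

*Proof of Theorem 1.* By Lemma 1, we may apply Lemma 3 with

$$\varepsilon<\min\{1,\ \delta/2,\ \min_iz_i(U_1)-1/2\}.$$

The periodic solution $Y_1$ then has all potentials below $-1/2$. Under $v_1$, Lemma 2 gives

$$|X(t)-Y_1(t)|\le\Gamma \mathrm e^{-\kappa t}R',\qquad R'=R+|X^*(U_1)|+1. \tag{12}$$

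Hence $x_i(t)\le0$ for $t\ge T_0:=\kappa^{-1}\log(2\Gamma R')$, as long as $v_1$ is applied.

Apply $v_1$ for $r$ full periods, with $rP\ge T_0$, and then apply $v_2$. By (12), $X(rP)\to Y_1(0)$ as $r\to\infty$, uniformly for $|X(0)|\le R$. The signal $v_2$ is fixed and has finite duration. So for large $r$, all these solutions follow the trajectory of assertion 2 to within $\delta/2$. That trajectory has $x_i\le\varepsilon$, because $x_i\le0$ on the curve of equilibria, and it ends within $\varepsilon$ of $X^*(U_0)$. Both conclusions follow. ∎

### D. Holding the network

*Proof of Theorem 2.* Put $d_i=f_i'(-z_i(U))$, so that $d_i\le-a_i$. Then

$$
J(U)=\begin{pmatrix}\operatorname{diag}d_i-L&-I\\ \operatorname{diag}b_i&-\operatorname{diag}c_i\end{pmatrix}.
$$

For $\operatorname{Re}\lambda\ge0$, define

$$M_U(\lambda)=L+\operatorname{diag}\Big(\lambda-d_i+\frac{b_i}{\lambda+c_i}\Big),$$

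so that $M_0=M$. The right eigenvectors $(\xi,\chi)$ and left eigenvectors $(p,q)$ of $J(U)$ with eigenvalue $\lambda$ are characterized by

$$
M_U\xi=0,\quad\chi_i=\frac{b_i\xi_i}{\lambda+c_i};\qquad
M_U^{\mathsf T}p=0,\quad q_i=-\frac{p_i}{\lambda+c_i}. \tag{13}
$$

**(a)** If $J(U_0)$ is stable, there is $\delta'\le\delta$ such that, under $v\equiv U_0$, solutions starting within $\delta'$ of $X^*(U_0)$ stay within $\delta$ of it. Apply Theorem 1 with $\delta'$.

Now assume symmetric weights and (5). An eigenvalue with $\operatorname{Re}\lambda\ge0$ would give $\xi\ne0$ with

$$
\xi^\dagger L\xi+\sum_i\Big(\lambda-d_i+\frac{b_i}{\lambda+c_i}\Big)|\xi_i|^2=0,\qquad \xi^\dagger L\xi\ge0. \tag{14}
$$

If $\lambda$ is real, each bracket equals $[\lambda^2+(c_i-d_i)\lambda+b_i-d_ic_i]/(\lambda+c_i)$. This is positive by (5) and (A1), a contradiction.

If $\lambda$ is not real, the imaginary part of (14) gives $|\xi|^2=\sum_ib_i|\xi_i|^2/|\lambda+c_i|^2$. The real part of the left side is then at least $(c_{\min}-\max_id_i)|\xi|^2>0$, again a contradiction.

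**(b)** Write $J=J(0)$. The measured variable is $y_1=e^{\mathsf T}X$. By (13), condition (H) says that no left or right eigenvector of $J$ with $\operatorname{Re}\lambda\ge0$ has a vanishing $y_1$ component. By the Hautus test [19], this is equivalent to the existence of vectors $\ell_1,\ell_2$ for which $J+e\ell_1^{\mathsf T}$ and $J-\ell_2e^{\mathsf T}$ are stable. For $t>T$, use the standard observer-based controller

$$
\dot Z=JZ+ev+\ell_2(y_1-e^{\mathsf T}Z),\qquad v=\ell_1^{\mathsf T}Z,\qquad Z(T)=0 .
$$

In the coordinates $(X,X-Z)$, the linearized closed loop is block triangular, with these two stable matrices on the diagonal. The origin is therefore locally exponentially stable. Choose $\delta'\le\delta$ such that $|X(T)|\le\delta'$ implies exponential decay, with $|X|\le\delta$ and $|v|\le\delta$ at all later times. Then apply Theorem 1 with $U_0=0$ and $\delta'$.

If (H) fails, extend the offending eigenvector by zeros in the controller variables. It remains a left or right eigenvector of the linearized closed loop, for every controller of the stated form. Its eigenvalue has $\operatorname{Re}\lambda\ge0$, which excludes exponential stability.

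**(c)** Suppose that $M(\lambda)\xi=0$, $\xi\ne0$ and $\xi_1=0$. Let $Q$ be the support of $\xi$. A path from $Q$ to neuron 1 must leave $Q$, so some $j\notin Q$ receives an edge from $Q$. Row $j$ gives the nontrivial constraint

$$\sum_{l\in Q}w_{jl}\xi_l=0.$$

Thus $|Q|\ge2$, and after normalization $\xi$ is an affine function of $|Q|-2$ complex parameters. The rows in $Q$ give

$$
b_i=-(\lambda+c_i)\Big(\lambda+a_i+\frac{(L\xi)_i}{\xi_i}\Big),\qquad i\in Q .
$$

Counting $\lambda$, these are $|Q|$ rational functions of $|Q|-1$ variables. They therefore satisfy a nonzero polynomial relation, which depends only on $(Q,j)$ and the fixed data. The same argument with the edges reversed treats $M^{\mathsf T}$. The product of the finitely many resulting polynomials vanishes whenever (H) fails. ∎

## V. Amplitude shift with the number of driven neurons

Reference [1] reports that suppression sets in earlier when more neurons are driven. We now determine how the amplitude needed for a guarantee depends on this number.

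Consider global coupling $w_{ij}=K/N$ with $K>0$ fixed. Let $n_s=\rho N$ neurons receive the same signal. Take $a_i=a$, $c_i=c+\gamma\sigma_i$ and $b_i\le b_{\max}$. All constants below are independent of $N$ and $n_s$.

**Theorem 3.**

**(a)** Theorem 1 holds with $U_1=C_1\rho^{-3}$.

**(b)** Let $b_i=b$ for all $i$. Suppose that the isolated undriven neuron has an orbitally asymptotically stable cycle, with peak potential $A>0$. Start all neurons at the same point of this cycle. For every $\delta>0$ there are $\rho_0,C_2>0$ such that, if $\rho\le\rho_0$, every signal with $\sup|v|\le C_2\rho^{-3}$ gives

$$\limsup_{t\to\infty}\bar x(t)\ge A-\delta .$$

Part (b) includes signals produced by feedback.

A cycle of the required kind exists if $a<-c$ and $4b>c(1-a)^2$, for example at $a=-0.02651$, $b=0.006$, $c=0.02$. In that case the origin is the only equilibrium, it repels, and solutions enter a bounded set. The Poincaré–Bendixson theorem and analyticity give a finite nonempty family of nested cycles around the origin, one of which attracts from both sides.

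*Proof.* (a) In Eq. (4), take $\theta=0.51$. Since $kn_s=K\rho$, we have $s=O(\rho^{-1})$. Since $k(N-n_s)\le K$ and $\bar G$ grows cubically, the right side of (4) is $O(\rho^{-3})$.

(b) By uniqueness, the undriven neurons share one state $(x_u,y_u)$ and the driven neurons share another, $(x_d,y_d)$. These obey

$$
\begin{aligned}
\dot x_u&=f(x_u)-y_u+K\rho(x_d-x_u),&\dot y_u&=bx_u-cy_u,\\
\dot x_d&=f(x_d)-y_d+K(1-\rho)(x_u-x_d),&\dot y_d&=bx_d-(c+\gamma)y_d+v.
\end{aligned}
$$

Let $U=\sup|v|$, and let $m$ be the maximum of $|x_u|$ and $|x_d|$ on $[0,t]$. On this interval both recovery variables are bounded by $|y_u(0)|+(bm+U)/c$.

If $m$ exceeds $|x_u(0)|$, it is attained at a positive time. At that time the corresponding potential is not moving towards zero, and its coupling term does not point outwards. Hence

$$m^3-(1+a)m^2-|a|m\le|y_u(0)|+(bm+U)/c .$$

It follows that $m\le C(1+U^{1/3})$ for all $t$. Therefore

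$$\rho\,|x_d-x_u|\le2C\,(\rho_0+C_2^{1/3}), \tag{15}$$

and the right side can be made as small as we wish.

The undriven neurons thus obey the equation of an isolated neuron with a uniformly small forcing. An asymptotically stable cycle has a smooth strict Lyapunov function [20]. Under sufficiently small forcing, a solution that starts on the cycle therefore stays in any prescribed neighborhood of it.

By continuous dependence over one period, $x_u$ then exceeds $A-\delta/2$ in every time window of that length. Finally, $\bar x=x_u+\rho(x_d-x_u)$, and (15) makes the last term smaller than $\delta/2$ in modulus. ∎

For identical oscillatory neurons and small $\rho$, the least amplitude that eliminates collective spikes from all initial states is thus of order $(N/n_s)^3$. The upper bound is attained by the constant signal $U_1$, by Lemma 2. For one driven neuron the order is $N^3$.

A strong phase is therefore unavoidable in any theorem that covers all networks satisfying (A1) and (A2). This does not conflict with the much smaller thresholds found in Ref. [1] for one particular heterogeneous network.

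## VI. Conclusion

We have proved that one driven neuron suppresses extreme events in every FHN network satisfying (A1) that it can reach. An open-loop signal brings a whole ball of initial states arbitrarily close to rest, with no controllability assumption. Under condition (H), the drive can then decay to zero. This condition holds for the three networks of Ref. [1], and for almost all parameters on any strongly connected graph. For global coupling, the worst-case amplitude is of order $(N/n_s)^3$.

These results do not prove the particular weak-coupling thresholds observed in Ref. [1]. Our opening phase is far stronger than the drive used there, and it causes a large temporary hyperpolarization. The release signal is obtained by an existence argument, depends on the network parameters, and may be sensitive to errors in them. The final state is quiescent, whereas the drive of Ref. [1] preserves small chaotic oscillations, a distinction stressed in Ref. [21].

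Lemma 3 holds for any analytic system. Extending Theorem 1 to other neuron models therefore requires only counterparts of Lemmas 1 and 2. Time-varying topologies remain open.

## Data availability

This work is analytical. No simulations were performed and no data were generated.
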